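\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\exP}{\operatorname{ex}_{\mathcal P}}
\newcommand{\piP}{\pi_{\mathcal P}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\dE}{\mathsf E}
\newcommand{\dN}{\mathsf N}
\newcommand{\dW}{\mathsf W}
\newcommand{\dS}{\mathsf S}
\DeclareMathOperator{\per}{per}

\title{Irrational and Undecidable Planar Tur\'an Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a finite family of connected graphs, and let $\exP(n,\F)$ be the largest size of an $n$-vertex planar graph with no subgraph in $\F$. The ratio $\exP(n,\F)/n$ tends to a limit, the \emph{planar Tur\'an density} of $\F$.

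For short cycles and small Theta graphs this density has been found by local counting, and it is rational. In this paper, we show that no such method works in general, even if only cycles are forbidden. The density of a finite family of cycles can be algebraic of any degree or transcendental, and no algorithm decides whether it equals a given rational number. We also prove that every number in $[1,3]$ computable in subexponential time is the density of some finite family, and that it is undecidable whether a finite family has density $3$.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and forbidden graphs are connected and have at least one edge. We write $C_k$ for the cycle of length $k$, and $\Theta_k$ for the family of graphs consisting of a $C_k$ and one chord. A graph is $\F$-\emph{free} if none of its subgraphs belongs to $\F$.

In the classical Tur\'an problem, the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ES,ESi} gives the limiting density of every family in terms of chromatic numbers. Dowden~\cite{Dow} proposed the corresponding problem for planar host graphs.

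\begin{definition}
The \textbf{planar Tur\'an number} $\exP(n,\F)$ is the largest number of edges of an $\F$-free planar graph on $n$ vertices. The \textbf{planar Tur\'an density} of $\F$ is
$$\piP(\F)=\lim_{n\to\infty}\frac{\exP(n,\F)}{n}=\sup_n\frac{\exP(n,\F)}{n}.$$
\end{definition}

The limit exists and equals the supremum because disjoint unions make $\exP(n,\F)$ superadditive. The following values are known.

\begin{theorem}\label{known}\
\begin{enumerate}
\item {\rm\cite{Dow,C6,GLZ,SWY7}} The densities of $C_4,C_5,C_6,C_7$ are $\frac{15}{7},\frac{12}{5},\frac52,\frac{18}{7}$, respectively.
\item {\rm\cite{LSS,Theta6}} The densities of $\Theta_4,\Theta_5,\Theta_6$ are $\frac{12}{5},\frac52,\frac{18}{7}$, respectively.
\end{enumerate}
\end{theorem}

The result on $\Theta_6$ is due to Ghosh, Gy\H{o}ri, Paulos, Xiao and Zamora~\cite{Theta6}. They also conjectured that the two members of $\Theta_6$ have densities $45/17$ and $18/7$, which was proved in~\cite{Guan}. Several pairs of cycles have been settled as well; see the list in~\cite{CGL}. Recently the bound $\piP(C_8)\le 69/25$ was obtained with computer assistance~\cite{BLNZ}. For large $k$, the difference $3-\piP(C_k)$ has order $k^{-\log_23}$~\cite{CLLS,GVZ,SWY}.

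The exact results follow a common pattern: a local count together with Euler's formula gives an upper bound with a rational slope, and a repetitive construction attains it. This raises two questions. Is $\piP(\F)$ always rational, as the densities of proper minor-closed classes are~\cite{KN}? Is there a general way to determine it, which would play the role of the Erd\H{o}s--Stone--Simonovits theorem?

In this paper, we answer both questions in the negative, already for families of cycles. Call a real number \emph{tractable} if some algorithm approximates it within $2^{-n}$ in time $2^{o(n)}$. All algebraic numbers are tractable, and so are $\mathrm e$, $\pi$ and $\log 2$. Forbidding all cycles shorter than an integer $g$ gives density $g/(g-2)$. Our first theorem says that a suitable list of forbidden lengths acts like a girth which is not an integer.

\begin{theorem}\label{cycles}
Let $\xi$ be tractable. For every sufficiently large integer $N$ there is a finite family $\C$ of cycles with
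$$\piP(\C)=\frac{N+\xi}{N+\xi-2}.$$
In particular, such a density can be transcendental, or algebraic of any prescribed degree.
\end{theorem}

\begin{theorem}\label{undec}
Given a finite family $\C$ of cycles and a rational number $r$, each of the following questions is undecidable: whether $\piP(\C)=r$, whether $\exP(n,\C)\le rn$ for all $n$, and whether $\piP(\C)$ is rational.
\end{theorem}

With other forbidden graphs we reach the whole interval $[1,3]$.

\begin{theorem}\label{all}
Every tractable $\alpha\in[1,3]$ equals $\piP(\F)$ for some finite family $\F$.
\end{theorem}

Some bound on the running time is necessary here; see Section~\ref{concl}. Lan, Shi and Song~\cite{LSS2} gave conditions under which $\exP(n,H)=3n-6$. For families, the asymptotic form of their problem has no effective solution.

\begin{theorem}\label{three}
It is undecidable whether a given finite family $\F$ satisfies $\piP(\F)=3$.
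\end{theorem}

For hypergraphs, irrational Tur\'an densities were found in~\cite{BT,Pik}. Transcendental densities and undecidability are due to Li, Liu and Liu; see Li and Liu~\cite{LL} for an account and for stronger results. For graphs of bounded degree, Cs\'oka~\cite{Cso} proved an undecidability theorem on neighbourhood statistics.

Our proofs use tilings. Hierarchical tilings that run Turing machines on sparse sets of rows and columns come from Berger~\cite{Ber} and Robinson~\cite{Rob}; see also~\cite{Moz,AS}. The idea of writing a real number into the frequency of a tile appears in~\cite{HM,AI,WC}, and bounding tile counts by a boundary term is related to a condition of Mi\k{e}kisz~\cite{Mie}. These works take the square lattice as given. In our problem the host graph is arbitrary, so two further ingredients are needed: a way to enforce tiling rules by cycle lengths alone, and a tile system that gains only a bounded amount from each defect of the lattice.

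We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $|F|$ for the length of a face or path $F$. In Sections~\ref{constr}--\ref{upper}, the letter $K$ and the notation $O(\cdot)$ refer to absolute constants unless a fixed real number is being computed. The value of $K$ may change from line to line.

\section{Extremal Construction}\label{constr}
Our graphs are subdivisions of the hexagonal lattice in which the lengths of the subdivided edges encode a tiling.

\begin{definition}
A \textbf{tile system} $\T$ consists of a finite set $T$ of tiles, rules saying which tiles may stand immediately east of a given tile and which immediately north of it, and a \textbf{bonus} $b:T\to\{0,\dots,47\}$.
\end{definition}

We always assume that each tile $t$ records the bonus $b^-(t)$ of its western neighbour. This multiplies $|T|$ by at most $48$.

\subsubsection*{Vectors on the hexagonal lattice}
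Index the faces of the hexagonal lattice by $\Z^2$, so that the neighbours of $P$ are $P\pm(1,0)$, $P\pm(0,1)$ and $P\pm(1,1)$. A vertex is \emph{black} if its faces have the form $P,P+(1,0),P+(1,1)$, and \emph{white} otherwise. At each end of an edge there is one face not containing the edge. We call this face the \emph{tail} of the edge at the black end, and its \emph{head} at the white end. Head minus tail is one of the three \emph{steps}
$$(-1,1),\qquad(2,1),\qquad(-1,-2),$$
and the tail and head determine the edge.

The \emph{class} of a face is the sum of its coordinates modulo $3$. The tail and head of an edge have the same class, which we call the class of the edge. The three edges at a vertex have different classes. Reducing coordinates modulo $12$ gives a hexagonal lattice $\mathbb T$ of girth $6$ on the torus. Its faces are called \emph{positions}.

Let $\Lambda$ be the set of pairs (position, tile), and let $[\lambda]\in\Z^\Lambda$ be the unit vector of $\lambda\in\Lambda$. An \emph{edge vector over} an edge of $\mathbb T$ is a vector $[\lambda]-[\lambda']$, where the positions of $\lambda$ and $\lambda'$ are the tail and head of that edge.

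A \emph{star} $w$ consists of a vertex of $\mathbb T$ and a tile on each of the six tails and heads of its three edges. We require that the tiles on the three faces at the vertex obey the rules of $\T$. A star gives three edge vectors, whose sum is denoted by $\x(w)$.

\begin{lemma}\label{vectors}\
\begin{enumerate}
\item If tiles are placed on the faces of the lattice, then the six edge vectors around any face sum to zero.
\item The vector $\x(w)$ determines $w$, and it is a sum of three edge vectors in only one way.
\item Let $\x_1,\dots,\x_6$ be edge vectors over $e_1,\dots,e_6$ with sum zero. Suppose that cyclically consecutive edges are distinct and share an end. Then $e_1,\dots,e_6$ bound a face of $\mathbb T$, in this order, and $\x_{i-1}$ and $\x_{i+1}$ give the same tile to the position across $e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The face across one edge of a hexagon is the tail of one of the two adjacent edges of the hexagon and the head of the other.

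(2) The vector $\x(w)$ has three entries $1$ and three entries $-1$, at six different positions. In exactly one of these two triples the positions are pairwise adjacent, and this identifies the vertex and hence $w$. If three edge vectors sum to $\x(w)$, then nothing cancels. Each class contains one positive and one negative position, so the three vectors are determined.

(3) Draw an arc from the tail to the head of each $e_i$. Since the sum is zero, these arcs decompose into directed cycles, each within one class. No one or two steps sum to zero modulo $12$, so a class that occurs does so at least three times. Consecutive edges have different classes. Hence two classes alternate, and each gives a directed triangle.

Three steps sum to zero modulo $12$ only if they are distinct, and then the triangle consists of alternate neighbours of a face $P$. Thus $e_1,e_3,e_5$ are alternate edges of $P$. Each of $e_2,e_4,e_6$ joins two of them, so by the girth condition it is also an edge of $P$. Finally, only $\x_{i-1}$ and $\x_{i+1}$ involve the position across $e_i$, so these two entries cancel.
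\end{proof}

\subsubsection*{The forbidden lengths}
Choose a linear map $\omega:\Z^\Lambda\to\Z$, positive on unit vectors, such that
\begin{equation}\label{sep}
|\omega(\x)|>10^4\quad\text{whenever}\quad 0<\|\x\|_1\le12.
\end{equation}
To do so, choose the values $\omega([\lambda])$ greedily among the multiples of $10^5$. At most $12(2|\Lambda|+1)^{11}$ values are excluded at each step, so all values can be kept below $K|T|^{11}$. Let $U$ be an integer with $U\ge10^4\max_\lambda\omega([\lambda])$.

Given a tiling of the faces, the \emph{ideal length} of an edge $e$ with vector $\x_e$ is
$$s(e)=U+\omega(\x_e)+\zeta(e).$$
Here $\zeta(e)=0$ unless $e$ separates a face $P$ from $P+(1,0)$. In that case $\zeta(e)=\varepsilon-2b(t)$, where $t$ is the tile on $P$ and $\varepsilon\in\{0,1\}$ is the parity of the first coordinate of $P$. By Lemma~\ref{vectors}(1), a face with tile $t$ has ideal length
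\begin{equation}\label{face}
6U+1-2b(t)-2b^-(t).
\end{equation}

For a star $w$, let $\per(w)$ be the sum of \eqref{face} over the three faces at its vertex, minus twice the ideal lengths of its three edges. This is the ideal length of the cycle around the three faces. It is odd and lies within $600$ of $12U-2\omega(\x(w))$. Define
\begin{align*}
L_1&=\{\text{odd integers within $200$ of }6U\},\\
L_2&=\{\text{even integers within $400$ of $10U-2\omega(\x)$ for some edge vector }\x\},\\
L_3&=\{\per(w): w\text{ is a star}\}.
\end{align*}
The elements of $L_1,L_2,L_3$ lie within $U/100$ of $6U,10U,12U$, respectively. The forbidden family is
$$\C(\T,U)=\{C_k: 3\le k\le13U,\ k\notin L_1\cup L_2\cup L_3\}.$$

\begin{lemma}\label{lower}
Let $1\le\theta\le7$ and $g=6U+1-\theta$. Suppose that arbitrarily large squares of $\Z^2$ have tilings by $\T$ with average bonus tending to $\theta/4$. Then there are $\C(\T,U)$-free planar graphs $H$ of maximum degree $3$ with $e(H)/v(H)\to g/(g-2)$.
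\end{lemma}

\begin{proof}
Take a tiled square and discard its outer layer. In the union of the remaining $f$ hexagons, replace every edge by a path of its ideal length, and call the result $H$.

A cycle of the hexagonal lattice around $h$ faces has at least $2\lceil\sqrt{12h-3}\rceil$ edges~\cite{HH}. It follows that a cycle with fewer than $14$ edges bounds one face, two adjacent faces, or three faces at a vertex. The corresponding cycle of $H$ has its length in $L_1$, $L_2$ or $L_3$. Every other cycle of $H$ is longer than $13U$, so $H$ is $\C(\T,U)$-free.

By \eqref{face}, $2e(H)=gf+o(f)$ as $f\to\infty$. Euler's formula gives $v(H)=e(H)-f+1$, and the lemma follows.
\end{proof}

\section{Notations and Preliminaries}\label{prelim}
An arbitrary $\C(\T,U)$-free graph will give us an imperfect tiling of the following kind. We denote the four directions by $\dE,\dN,\dW,\dS$, and the direction opposite to $d$ by $-d$. A \emph{quadrant} is a set of two perpendicular directions.

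\begin{definition}
A \textbf{patchwork} is a finite set $X$ of cells, each carrying a tile, with two injective partial maps $\dE,\dN$ on $X$. The tiles of $u,\dE u$ and of $u,\dN u$ must obey the rules whenever these cells exist. Put $\dW=\dE^{-1}$ and $\dS=\dN^{-1}$. A cell $u$ is \textbf{regular} if $dd'u$ and $d'du$ exist and are equal for all perpendicular $d,d'$. We write $\partial(X)$ for the number of irregular cells and $b(X)$ for the total bonus.
\end{definition}

A patchwork need not embed in $\Z^2$. For instance, it may form a tube or branch around an irregular cell.

An \emph{expansion} of $\theta\in[1,7]$ is a sequence of integers $p_0=0,p_1,p_2,\dots$ such that $1\le4^j\theta-p_j\le3$ for odd $j$, and $p_j=4p_{j-1}$ for even $j\ge2$. Put $\phi_j=4^j\theta-p_j$, $b_0=0$ and $b_j=p_j-4p_{j-1}$. Then $b_j=0$ for even $j$, and
\begin{equation}\label{digits}
\phi_0=\theta,\qquad0\le\phi_j\le12,\qquad0\le b_j\le47,\qquad b_j+\phi_j=4\phi_{j-1}\quad(j\ge1).
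\end{equation}

\begin{definition}
Let $m\ge2$. The number $\theta$ has \textbf{complexity at most $m$} if there are an expansion of $\theta$ and a deterministic one-tape Turing machine, with at most $m$ states and $m$ symbols, having the following property. For every $k\ge m$, when started on a blank tape of $2^{k-1}$ cells with marked ends, the machine stays on the tape and halts with output $b_{2k+1}$ in fewer than $3^{k-1}$ steps. The output is recorded in the final state.
\end{definition}

Every tractable $\theta\in[1,7]$ has finite complexity. Indeed, the machine finds $k$ in $O(k2^k)$ steps by repeatedly crossing out every second cell. If $|r-\theta|\le4^{-j}/2$, then $p_j=\lfloor4^jr-3/2\rfloor$ is a valid choice for odd $j$. So $b_{2k+1}=p_{2k+1}-16p_{2k-1}$ is found in $2^{o(k)}$ further steps.

\begin{lemma}\label{tiles}
If $\theta$ has complexity at most $m$, then there is a tile system with at most $m^K$ tiles such that
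\begin{enumerate}
\item for every $j$, the square of side $2^{j+1}-1$ has a tiling of total bonus $p_j$;
\item every patchwork $X$ satisfies $b(X)\le\frac\theta4|X|+K\partial(X)$.
\end{enumerate}
The system can be computed from $m$, the machine, and $b_0,\dots,b_{2m}$.
\end{lemma}

The rest of this section proves Lemma~\ref{tiles}. The intended tilings are the following \emph{standard squares}. The standard square of height $0$ is a single cell, called a \emph{leaf}. The standard square of height $j\ge1$ consists of four standard squares of height $j-1$, separated by one row and one column. This row and column form a central cell and four \emph{arms} of $2^j-1$ cells each. The middle cell of each horizontal arm is a \emph{hinge}. Central cells and leaves are \emph{nodes}, and the centres of the four smaller squares are the \emph{children} of the central node.

A node of height $j$ will have bonus $b_j$. One irregular cell may lie in the squares of arbitrarily many nodes, and we cannot afford to lose control of all of them. We shall therefore show that a node has the correct bonus as soon as three of its four children are intact.

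\subsubsection*{The tiles}
A tile is either a node or a $d$-arm tile for some direction $d$. Every tile carries a \emph{record}, which consists of a quadrant and the four items below. With each item we state when a record $\sigma'$ is a \emph{child record} of a record $\sigma$.
\begin{itemize}
\item A \emph{counter} $\eta\in\{0,\dots,2m+1\}$. We require $\eta(\sigma)=\eta(\sigma')+1$, except that $\eta(\sigma)=2m$ if $\eta(\sigma')=2m+1$. Leaves are the nodes with counter $0$. Thus the counter stores the height up to $2m+1$, and afterwards only its parity.

\item Two \emph{digits} $\beta,\beta^+\in\{0,\dots,47\}$, with $\beta=b_\eta$ if $\eta\le2m$. We require $\beta^+(\sigma')=\beta(\sigma)$. The bonus of a node is $\beta$, and arm tiles have bonus $0$.

\item A \emph{flag} $f_{d,d'}\in\{0,1\}$ for each ordered pair of perpendicular directions. If $\sigma'$ has quadrant $q$, we require
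$$f_{d,d'}(\sigma')=\begin{cases}1&\text{if }d\notin q,\\ f_{d,d'}(\sigma)&\text{if }q=\{d,d'\},\\0&\text{if }q=\{d,-d'\}.\end{cases}$$

\item A \emph{status}. A record with even counter is either \emph{idle}, or \emph{working} with a target digit and four border bits. Its status is determined by its grandparent $y$ and its column and row $(a,a')\in\{0,1,2,3\}^2$ among the grandchildren of $y$, as follows.

If $y$ has counter $2m$ and $(a,a')=(3,3)$, then the grandchild is working, with target $\beta^+(y)$ and all border bits set. If $y$ is working, $a\le1$ and $a'\le2$, then the grandchild is working with the same target. It keeps the west, east, south and north bits of $y$ when $a=0$, $a=1$, $a'=0$ and $a'=2$, respectively, and loses them otherwise. In all other cases it is idle.

The status of a record with odd counter is a copy of these data of its parent, so all this is a condition on pairs $\sigma,\sigma'$.
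\end{itemize}

The rules are as follows. Each can be checked on pairs of adjacent tiles.
\begin{enumerate}
\item[(R1)] Every tile has a parity in $(\Z/2\Z)^2$, which changes like its coordinates. Leaves have parity $(1,1)$.

\item[(R2)] In each direction $d$, a non-leaf node is followed by a run of $d$-arm tiles carrying its record. The run begins with a tile marked \emph{first} and ends with a tile marked \emph{tip}, and no other tile of the run has these marks. A first tile can be preceded only by such a node, and any other arm tile only by the previous tile of such a run.

\item[(R3)] The tiles of a horizontal arm are marked \emph{before}, \emph{hinge} and \emph{after}, in this order, with exactly one hinge. The northern neighbour of the hinge of a $d$-arm is a leaf or the tip of an $\dS$-arm, and carries a child record with quadrant $\{\dN,d\}$. The symmetric rule holds for the southern neighbour.

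\item[(R4)] Suppose that $du$ is a $d'$-arm tile, where $d'$ is perpendicular to $d$. Then $du$ is a tip if and only if $u$ is a leaf with $f_{d,d'}=1$. It is first if and only if $u$ is a leaf with $f_{d,-d'}=1$.

\item[(R5)] Every tile has four side colours, and touching sides have equal colours. Opposite sides of a tile have equal colours, unless the tile is a working leaf.

A working leaf carries one of the usual Wang tiles for a space-time diagram of the machine. Vertical connections transmit the tape symbols and the state, horizontal connections transmit the moves of the head, and a halted head stays in place. The border bits impose blank outer colours and the initial configuration in the bottom row. In the top row they require the head to have halted with output equal to the target.
\end{enumerate}
The number of tiles is at most $m^K$.

We need two observations about a standard square with centre $y$, in which children carry child records. First, induction on the height gives:
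\begin{itemize}
\item[(F)] If $f_{d,d'}(y)=1$, then on side $d$ of the square exactly one leaf has $f_{d,d'}=1$, namely the corner in direction $d'$.
\end{itemize}

Second, suppose that $y$ has height $2k\ge2m$. Number the columns and rows of its $4^k\times4^k$ leaves in base $4$. The \emph{workspace} of $y$ consists of the leaves with column in $3\{0,1\}^{k-1}$ and row in $3\{0,1,2\}^{k-1}$. These leaves are working, have target $\beta^+(y)$, and form a $2^{k-1}\times3^{k-1}$ array with correct border bits.

No other working leaf of the square lies in a row or column of the workspace. Indeed, the digit pairs of a working leaf end with a string of pairs from $\{0,1\}\times\{0,1,2\}$, which is either the whole sequence or is preceded by $(3,3)$. In a row or column of the workspace, the digit $3$ occurs in the first place and nowhere else. So the colours pass unchanged between consecutive leaves of the workspace, and we obtain:
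\begin{itemize}
\item[(W)] The workspace of $y$ can be tiled according to (R5) if and only if $\beta^+(y)=b_{2k+1}$.
\end{itemize}

To prove part (1), give each node of height $i$ in a standard square its proper counter and the digits $b_i,b_{i+1}$. Start with an idle status at the centre and pass the flags and statuses down. Then (R4) holds by (F). Fill every workspace with the run of the machine, and use the blank colour on all connections not spanned by a workspace. The total bonus is $\sum_{i\le j}4^{j-i}b_i=p_j$.

\subsubsection*{Arbitrary patchworks}
Let $X$ be a patchwork. The \emph{arms} of a non-leaf node $x$ are found by walking from $x$ in each direction until a tip is reached or a neighbour is missing. To find the \emph{children} of $x$, step north or south from a hinge. If the cell reached is not a leaf, follow its arm backwards to a node. These walks terminate, since by injectivity an endless walk would return to its starting node or tip, contrary to (R2). The walks are reversible. Hence the arms of different nodes are disjoint, and each node has at most one parent, which can be found from its quadrant.

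A node is \emph{defective} if it is irregular, if one of its arms contains an irregular cell, or if it is a non-leaf with a missing child. An irregular cell lies on the arms of at most one node, and it stops at most one search for a child. So there are at most $2\partial(X)$ defective nodes.

Define \emph{clean} nodes inductively: a node is clean if it is not defective and either it is a leaf or all its children are clean. A node is \emph{sound} if it is not defective and at most one of its children is not clean.

\begin{claim}\label{count}
At most $4\partial(X)$ nodes are not sound.
\end{claim}

\begin{proof}
Each node has at most one parent, so an unclean node has on average at most one unclean child. An unclean node with no unclean child is defective. Hence the number of nodes with two or more unclean children is at most the number of defective nodes.
\end{proof}

\begin{claim}\label{clean}\
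\begin{enumerate}
\item Every clean node $y$ is the centre of a standard square, of some height $h(y)$. That is, this square maps to regular cells of $X$, preserving neighbours, nodes, arms, hinges and children.
\item Let $y$ be a clean child of a non-defective node $x$. Then the two arms of $x$ bounding the quadrant of $y$ run along two sides of the square of $y$ and have $2^{h(y)+1}-1$ cells each. The hinge of the horizontal one is its middle cell.
\end{enumerate}
\end{claim}

\begin{proof}
We first deduce (2) from statement (1) for $y$. By symmetry let $y$ have quadrant $\{\dN,\dE\}$. The hinge of the $\dE$-arm of $x$ is the southern neighbour of the middle cell of the bottom row of the square. That row is regular, so the southern neighbours of its cells are consecutive in the direction $\dE$. We have $f_{\dS,\dE}(y)=f_{\dS,\dW}(y)=1$. By (F) and (R4), the arm begins under the first cell of the row and ends under the last.

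Let $u$ be the south-western corner of the square. Then $x=\dW\dS u=\dS\dW u$, so $\dW u$ is the first cell of the $\dN$-arm of $x$. By regularity this arm runs along the western side of the square. By (F) and (R4), it ends beside the north-western corner. This proves (2).

Now (1) follows by induction. By (2), two children in adjacent quadrants share an arm and so have the same height. The four squares and four arms then fit together into a standard square.
\end{proof}

Let $x$ be a sound non-leaf. It has at least three clean children, and each of its arms borders one of them. By Claim~\ref{clean}(2), the clean children have a common height $j-1$, and all arms have $2^j-1$ cells, with the hinges in the middle. We put $h(x)=j$.

\begin{claim}\label{sound}
Every sound node $x$ has bonus $b_{h(x)}$. If $y$ is a sound child of $x$, then $h(y)=h(x)-1$.
\end{claim}

\begin{proof}
The first statement is clear for leaves. Otherwise the counter of $x$ is determined by that of a clean child, so it is the proper counter for $h(x)$. This gives the bonus, unless $h(x)=2k+1>2m$. In that case apply (W) to a clean child.

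For the second statement we may assume that $y$ is not clean, and hence not a leaf, and that its quadrant is $\{\dN,\dE\}$. The tip of the $\dS$-arm of $y$ lies directly north of the hinge of the $\dE$-arm of $x$. At least one of the two southern children of $y$ is clean; call it $z$. Its square has side $2^{h(y)}-1$ and runs along the $\dS$-arm of $y$.

Suppose that $z$ has quadrant $\{\dS,\dE\}$. By regularity, the cells under the bottom row of its square are the $2^{h(y)}-1$ cells following the hinge. Also $f_{\dS,\dE}(z)=f_{\dS,\dE}(y)=1$. By (F) and (R4), the last of these cells is the tip of the arm of $x$. But that arm has $2^{h(x)-1}-1$ cells after its hinge, so $h(y)=h(x)-1$. If $z$ has quadrant $\{\dS,\dW\}$, use the flag $f_{\dS,\dW}$ and the first cell of the arm in the same way.
\end{proof}

Put $\Phi(x)=\phi_{h(x)}$ for a sound node $x$, and $\Phi(x)=0$ for any other node. If a non-leaf $x$ and all its children are sound, then Claim~\ref{sound} and \eqref{digits} give
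$$b(x)+\Phi(x)=\sum_{y\text{ child of }x}\Phi(y).$$
A sound leaf has $b(x)+\Phi(x)=\theta$. By Claim~\ref{count}, at most $8\partial(X)$ nodes remain, and each has $b(x)+\Phi(x)\le59$. Sum over all nodes. Since each node has at most one parent, we get
$$b(X)\le\theta\cdot\#\{\text{leaves}\}+472\,\partial(X).$$
By (R1), the sets $\{u,\dE u,\dN u,\dE\dN u\}$ for regular leaves $u$ have four elements each and are disjoint. So there are at most $|X|/4+\partial(X)$ leaves. This completes the proof of Lemma~\ref{tiles}.

\section{Proof of Theorems \ref{cycles} and \ref{undec}}\label{upper}
Both theorems follow from the next lemma.

\begin{lemma}\label{main}
There is an absolute constant $K_0$ with the following property. Let $\theta\in[1,7]$ have complexity at most $m$, let $\T$ be given by Lemma~\ref{tiles}, and let $U\ge m^{K_0}$ be an integer. Put $g=6U+1-\theta$ and $\C=\C(\T,U)$. Then every nonempty $\C$-free planar graph $G$ satisfies
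$$e(G)\le\frac g{g-2}\,(v(G)-1).$$
Consequently, by Lemma~\ref{lower}, $\piP(\C)=g/(g-2)$.
\end{lemma}

We begin with an outline. It suffices to treat each block of $G$. The bound is immediate for an edge and for a cycle, since cycles have length more than $5U$. So let $G$ be a $2$-connected plane graph that is not a cycle. We shall prove
\begin{equation}\label{goal}
\sum_F(|F|-g)\ge0,
\end{equation}
where $F$ runs over the faces. Euler's formula then gives $e(G)\le\frac g{g-2}(v(G)-2)$. To prove \eqref{goal}, we read a patchwork from the faces of $G$ and show that the long faces pay for its irregular cells.

A \emph{corner} is a vertex of degree at least $3$. A \emph{side} is a path between two corners with no corner in its interior. A face is \emph{short} if its length is in $L_1$. The other faces are \emph{long}, and have length at least $9.99U$.

\begin{claim}\label{two}
Two short faces with a common edge intersect in exactly one side $e$. There is a unique edge vector $\x_e$ with $\bigl||e|-U-\omega(\x_e)\bigr|\le400$.
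\end{claim}

\begin{proof}
Let $F_1,F_2$ be their boundary cycles. An \emph{ear} is a subpath of $F_2$ that has its two ends on $F_1$ and is otherwise disjoint from $F_1$. At least one ear exists.

An ear of length $a$ forms two cycles with the two arcs of $F_1$ between its ends. Their total length $|F_1|+2a$ is odd, so one of them is even and has length at least $9.99U$. The other has length at least $5.99U$. Hence $a>4.9U$, and $F_2$ has only one ear. Thus $F_1\cap F_2$ is a path, and as $F_1$ and $F_2$ are faces, it is a side $e$.

The cycle $F_1\mathbin\triangle F_2$ has the even length $|F_1|+|F_2|-2|e|<13U$, which must lie in $L_2$. This gives $\x_e$, and \eqref{sep} gives uniqueness.
\end{proof}

Call a corner \emph{good} if it has degree $3$ and its three faces are short.

\begin{claim}\label{corner}
For every good corner $v$ there is a unique star $w_v$ whose edge vectors are the vectors of the three sides at $v$. The cycle around the three faces at $v$ has length $\per(w_v)$.
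\end{claim}

\begin{proof}
Let $F_i$ be the faces and $e_i$ the sides at $v$. The other ends of the three sides are distinct, since $G$ has no cycle of length less than $5U$. By Claim~\ref{two}, the faces meet only in these sides. So their symmetric difference is a cycle of length $\sum|F_i|-2\sum|e_i|$. This length is within $3000$ of $12U-2\omega(\sum\x_{e_i})$, and so it equals $\per(w)$ for some star $w$. Then $|\omega(\sum\x_{e_i}-\x(w))|\le1800$, and \eqref{sep} gives $\sum\x_{e_i}=\x(w)$. Now apply Lemma~\ref{vectors}(2).
\end{proof}

Call a face \emph{good} if it has six sides and all its corners are good. Let $D$ be the total number of sides of the faces that are not good, and let $\ell$ be the total length of the long faces.

\begin{claim}\label{few}
$D=O(\ell/U)$.
\end{claim}

\begin{proof}
Let $k(F)$ be the number of sides of $F$, and let $A$ be the set of faces that are long or have $k(F)\le5$. By Claim~\ref{two}, a short face in $A$ shares length at least $0.9U$ with long faces. Hence $|A|\le2\ell/U$. Euler's formula gives
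$$\sum_F(k(F)-6)+2\sum_{v\text{ corner}}(d(v)-3)=-12,$$
where $d(v)$ is the degree of $v$. Therefore
$$\sum_{F:\,k(F)\ge7}(k(F)-6)+2\sum_{v\text{ corner}}(d(v)-3)\le6|A|.$$
It follows that the faces in $A$ and the faces with $k(F)\ge7$ have $O(|A|)$ sides in total. Likewise, the corners of degree at least $4$ have total degree $O(|A|)$. Any remaining face that is not good has six sides, and it contains a corner of degree at least $4$ or a corner of degree $3$ on a long face. There are $O(|A|)$ such faces.
\end{proof}

Let $F$ be a good face with sides $e_1,\dots,e_6$. Since $F$ is short, Claim~\ref{two} gives $|\omega(\sum\x_{e_i})|\le2600$. So $\sum\x_{e_i}=0$ by \eqref{sep}. By Claim~\ref{corner} and Lemma~\ref{vectors}(3), the sides of $F$ lie over the six edges of a face of $\mathbb T$, which we call the \emph{position} of $F$. If the three faces at a corner $v$ are good, then their positions are the three faces at the vertex of $w_v$.

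A \emph{cell} is a good face whose six neighbours are good. Let $X$ be the set of cells.

\begin{claim}\label{patch}
The set $X$ carries a patchwork with $\partial(X)=O(D)$, and $O(D)$ faces are not cells.
\end{claim}

\begin{proof}
Let $F$ be a cell, and let $u,v$ be the ends of one of its sides. Apply the last part of Lemma~\ref{vectors}(3) to the good face across this side. It shows that $w_u$ and $w_v$ give the same tile to the position of $F$. So all six corners of $F$ give the same tile, which we place on $F$.

If $F$ has position $P$, let $\dE F$ be its neighbour in position $P+(1,0)$, provided this is a cell. Define $\dN F$ in the same way using $(0,1)$. These maps are injective, because a cell has one neighbour in each adjacent position. The rules hold because they hold in stars.

Suppose that all faces within distance $3$ of $F$ in the dual graph are good. Then $\dE\dN F$ and $\dN\dE F$ both equal the neighbour of $F$ in position $P+(1,1)$. The same identity at $\dS F$, $\dW F$ and $\dW\dS F$ shows that $F$ is regular. Finally, good faces have six neighbours, so only $O(D)$ faces lie within any fixed distance of a face that is not good.
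\end{proof}

\begin{claim}\label{length}
$\sum_{F\in X}(|F|-g)\ge-O(D)$.
\end{claim}

\begin{proof}
Each side $e$ of a cell has an ideal length $s(e)=U+\omega(\x_e)+\zeta(e)$. Here $\zeta(e)$ is read from the position and tile of the cell, using $b^-$ for the western side. If $e$ lies on two cells, they give the same value. Put $\delta(e)=|e|-s(e)$, so that $|\delta(e)|\le500$.

Let $v$ be a corner whose three faces are cells. The twelve sides around these faces have total ideal length $\per(w_v)$, and by Claim~\ref{corner} this is also their actual length. So $\delta$ sums to zero over these twelve sides.

A side occurs in at most eight such sums, one for each corner of its two faces other than its own ends. All but $O(D)$ sides of cells occur in exactly eight. Hence $\sum_e\delta(e)=O(D)$. Using \eqref{face}, Claim~\ref{patch} and Lemma~\ref{tiles}(2), we obtain
$$\sum_{F\in X}|F|\ge(6U+1)|X|-4b(X)-O(D)\ge(6U+1-\theta)|X|-O(D).\qedhere$$
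\end{proof}

There are $O(D)$ short faces outside $X$, and each has $|F|-g\ge-200$. Every long face has $|F|-g\ge|F|/3$. By Claims~\ref{few} and~\ref{length},
$$\sum_F(|F|-g)\ge\frac\ell3-O\Bigl(\frac\ell U\Bigr)\ge0$$
when $K_0$ is large enough. This proves \eqref{goal} and Lemma~\ref{main}.

\begin{proof}[Proof of Theorem \ref{cycles}]
Choose the integer $U$ so that $\theta=6U+1-N-\xi$ lies in $[1,7)$. As $N$ varies, $\theta$ takes only six values, all tractable. So Lemma~\ref{main} applies for all large $N$, with $g=N+\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
Given a Turing machine $Z$, put $\theta=2$ if $Z$ never halts, and $\theta=2+2^{-\tau}\sqrt2$ if it halts at step $\tau$. Simulating $Z$ for $n+1$ steps approximates $\theta$ within $2^{-n}$. The time needed is bounded by a polynomial in $n$ that can be computed from $Z$. Hence we can compute from $Z$ a bound $m$ on the complexity of $\theta$, the corresponding machine, and then $\T$, $U$ and $\C$.

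Put $r=(6U-1)/(6U-3)$. If $Z$ never halts, then $\piP(\C)=r$. Otherwise $\piP(\C)$ is irrational and greater than $r$. Since $\piP(\C)=\sup_n\exP(n,\C)/n$, an algorithm for any of the three questions would solve the halting problem.
\end{proof}

\section{Proof of Theorem \ref{all}}
Lemma~\ref{main} gives densities close to $1$. We raise them by attaching small dense graphs at every vertex. To find these graphs we spread edges evenly around a cycle, as in constructions of balanced graphs~\cite{RV}.

\begin{lemma}\label{wheel}
Let $h\in\{1,2\}$ and $h<\alpha<h+1$. Let $n$ be sufficiently large, and let $p$ be an integer with $\alpha n\le p\le(h+1)n$. There is a connected planar graph $W$ with $n+h$ vertices and $p$ edges such that every nonempty subgraph $Q$ satisfies
$$e(Q)-\alpha v(Q)\le\max\{p-\alpha(n+h),\,-\alpha\}.$$
\end{lemma}

\begin{proof}
Take a cycle on $1,\dots,n$ and $h$ further vertices, the hubs. If $h=2$, join the first hub to the whole cycle. Put $s=p-hn$, and join the last hub to those $i$ with $\lfloor is/n\rfloor>\lfloor(i-1)s/n\rfloor$.

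A path of $k$ vertices on the cycle has $k-1$ edges and sends fewer than $(h-1)k+ks/n+1$ edges to the hubs. Hence a subgraph with $k$ vertices on the cycle has at most $kp/n$ edges. If $Q$ contains all hubs, this gives
$$e(Q)-\alpha v(Q)\le k(p/n-\alpha)-\alpha h\le p-\alpha(n+h).$$
Otherwise $Q$ is a subgraph of a cycle (if $h=1$) or of a wheel (if $h=2$). Then $e(Q)\le\alpha(v(Q)-1)$, as $n$ is large.
\end{proof}

For $\alpha=3$, take $\F=\{K_5\}$. For rational $\alpha\in[1,3)$, there is a connected planar graph $W$ with $e(W)=\alpha v(W)$ and no denser subgraph. Take a triangle if $\alpha=1$ and an octahedron if $\alpha=2$; otherwise use Lemma~\ref{wheel} with $p=\alpha(n+h)$. Forbid all connected graphs on at most $v(W)+1$ vertices that are not subgraphs of $W$. Then the density is $\alpha$.

From now on $\alpha$ is irrational, and implied constants may depend on $\alpha$. The \emph{gain} of a nonempty graph $Q$ is $e(Q)-\alpha(v(Q)-1)$. By the theory of continued fractions, there are integers $p,q$ with $q$ arbitrarily large and $0<p-q\alpha<1/q$. Apply Lemma~\ref{wheel} with $h=\lfloor\alpha\rfloor$ and $n=q+1-h$. The resulting graph has positive gain, and all its subgraphs have gain less than $1/q$.

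Let $B$ be a minimal subgraph of positive gain, and let $\gamma<1/q$ be its gain. The gain of a graph is at most the sum of the gains of its blocks, so $B$ is $2$-connected. By Euler's formula, $B$ has a cycle of length less than $2\alpha/(\alpha-1)$.

Let $a$ be the largest integer with $c:=\alpha-a\gamma>1$, and put $g=2c/(c-1)$. Then $c=g/(g-2)$ and $g\ge2/\gamma>2q$. Choose $U$ so that $\theta=6U+1-g$ lies in $[1,7)$.

\begin{claim}\label{small}
The number $\theta$ has complexity $O(\log g)$.
\end{claim}

\begin{proof}
We have $a\le g$ and $v(B)\le g$. So $c=A\alpha-A'$ for integers $A,A'=O(g^2)$. A machine with $O(\log g)$ states can write down $A$, $A'$ and $U$. Since $1/(c-1)\le g$, a small error in $\alpha$ is multiplied by $O(g^4)$ in $\theta$. Thus, for $j$ at least a suitable constant times $\log g$, an approximation of $\alpha$ within $2^{-3j}$ gives $\theta$ within $4^{-j}/2$. For $k$ in the same range, the machine described before Lemma~\ref{tiles} therefore computes $b_{2k+1}$ in $2^{o(k)}$ steps after finding $k$, uniformly in $g$. The earlier terms of the expansion may be chosen arbitrarily.
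\end{proof}

Since $U$ is about $g/6$, Lemma~\ref{main} applies when $q$ is large. It gives a family $\C$ of cycles with density $c$. We also take $q$ so large that $5U>2\alpha/(\alpha-1)$. Then $B$ is not contained in any $\C$-free graph.

Fix a root vertex in $B$. For a $\C$-free planar graph $H$ of maximum degree at most $3$, form $H^+$ by attaching $a$ \emph{pendant copies} of $B$ by their roots at every vertex of $H$. The graphs $H^+$ are planar, and their degrees are bounded by some $\Delta$. Let $\rho=13U+2v(B)$ and $R=(\Delta+1)^{\rho}$. Let $\F$ consist of the connected graphs on at most $R$ vertices that are not contained in any $H^+$.

Every $H^+$ is $\F$-free, and
$$e(H^+)-\alpha v(H^+)=e(H)-c\,v(H).$$
So Lemma~\ref{lower} gives $\piP(\F)\ge\alpha$.

For the upper bound, suppose that $G$ is an $\F$-free planar graph with $e(G)>\alpha v(G)$ and as few vertices as possible. Then $G$ is connected, and every nonempty set $S$ of vertices meets more than $\alpha|S|$ edges. The degrees of $G$ are at most $\Delta$, so every ball of radius $\rho$ in $G$ embeds in some $H^+$.

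Let $B'$ be a copy of $B$ in $G$, and embed the ball around one of its vertices. The image of $B'$ is $2$-connected and is not contained in $H$, so it is a pendant copy. Hence all vertices of $B'$ but one have all their edges in $B'$. Also $G\ne B'$, because $e(B)<\alpha v(B)$. Thus $B'$ is an end-block of $G$. Call its vertices \emph{private}, except for its cut vertex. Let $G_0$ be obtained from $G$ by deleting the private vertices of all copies of $B$.

\begin{claim}\label{core}
Let $\varphi$ embed a ball of radius $\rho$ in $H^+$. If $x\in V(G_0)$ is within distance $13U$ of the centre of the ball, then $\varphi(x)\in V(H)$.
\end{claim}

\begin{proof}
Suppose that $\varphi(x)$ is a non-root vertex of a pendant copy. Consider the subgraph induced by the preimages of the non-root vertices of this copy, and let $S$ be its component containing $x$. Since $|S|<v(B)$, all edges meeting $S$ lie in the ball. There are more than $\alpha|S|$ of them, and their images have their ends in $\varphi(S)$ or at the root. So they give a subgraph of $B$ with positive gain, which by minimality is all of $B$. Then $x$ is private, a contradiction.
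\end{proof}

By Claim~\ref{core}, every cycle of $G_0$ of length at most $13U$ embeds in some $H$. So $G_0$ is $\C$-free. The same claim shows that at most $a$ copies of $B$ are attached at any vertex of $G_0$. By Lemma~\ref{main},
$$e(G)-\alpha v(G)\le e(G_0)-\alpha v(G_0)+a\gamma\,v(G_0)=e(G_0)-c\,v(G_0)\le0.$$
This contradiction proves Theorem~\ref{all}.

\section{Proof of Theorem \ref{three}}
Berger~\cite{Ber} proved that it is undecidable whether a finite set of Wang tiles, that is, unit squares with coloured sides, tiles the plane. By compactness, a set that does not tile the plane fails to tile some finite square.

Given such a set, take nine marked copies of every tile, so that each colour determines the direction of its grid edge and its coordinates modulo $3$. Name the colours by distinct integers greater than $1$. The \emph{model graph} of a tiled rectangle is obtained from the grid by subdividing each edge of colour $i$ with $i$ vertices, and joining a new \emph{centre} in each unit square to the whole boundary of that square.

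The neighbourhood of a vertex of a model graph induces a cycle if the vertex is interior, and a path otherwise. Centres have degree at least $12$, and the other interior vertices have degree $4$ or $8$. All degrees are bounded by some $\Delta$. Let $\F$ consist of the connected graphs on at most $(\Delta+1)^{10}$ vertices that are contained in no model graph. This family is computable, since only rectangles of bounded size need to be examined. In an $\F$-free graph, the degrees are at most $\Delta$ and every ball of radius $10$ embeds in a model graph.

If the plane can be tiled, then the model graphs of large squares show that $\piP(\F)=3$.

Otherwise, some square of side $r$ cannot be tiled. Let $G$ be a connected $\F$-free plane graph with at least four vertices. Suppose that for some vertex $x$, all faces at the vertices within distance $4r+20$ of $x$ are triangles. The neighbours of each such vertex then lie on a cycle spanning the neighbourhood. An embedding in a model graph must map this cycle onto the whole neighbourhood of an interior vertex. So near $x$ the graph $G$ is locally isomorphic to a model graph.

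In this region the centres are recognized by their degrees. The degrees around a centre determine its four colours, and hence its tile and its neighbouring centres in the four directions. As in a model graph, the colours match and the centres are regular. For a centre $u$ equal or adjacent to $x$, the centres $\dE^i\dN^ju$ with $0\le i,j<r$ now tile the square of side $r$, a contradiction.

Thus every vertex of $G$ is within distance $4r+20$ of a face of length at least $4$. As the degrees are bounded, these faces have total length at least $\varepsilon v(G)$, for some $\varepsilon>0$ independent of $G$. Therefore
$$3v(G)-6-e(G)=\sum_F(|F|-3)\ge\frac\varepsilon4v(G),$$
and $\piP(\F)<3$. This proves Theorem~\ref{three}.

\section{Concluding Remarks and Conjectures}\label{concl}
Planar Tur\'an densities can always be approximated. Frederickson~\cite{Fre} showed that the edges of an $n$-vertex planar graph can be partitioned into subgraphs with at most $r$ vertices each, whose orders sum to at most $n+O(n/\sqrt r)$. Hence
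$$0\le\piP(\F)-\max_{k\le r}\frac{\exP(k,\F)}k=O(r^{-1/2}).$$
So the density of a finite family can be computed within $2^{-n}$ in doubly exponential time, and Theorem~\ref{all} fails if no bound on the running time is imposed. We do not know the exact threshold. A density below $1$ forces all components to be trees of bounded order, so it has the form $1-1/k$.

A false inequality of the form $\exP(n,\C)\le rn$ is refuted by a single finite graph. By Theorem~\ref{undec}, no sound method with mechanically checkable proofs can therefore establish all the true ones. This applies to the triangular-block method of~\cite{C6,Theta6} and to computer-assisted discharging. It also shows that, if ZFC is consistent, some true inequality of this form is not provable in ZFC.

Our families of cycles are very large, and their densities are close to $1$. The proofs say nothing about a single forbidden graph $H$, where there is much less freedom. If $\piP(H)<3$, then $H$ is a subgraph both of the triangular lattice and of the join of an edge with a path. So all but a bounded number of its vertices have degree at most $2$. We expect single graphs to behave as in Theorem~\ref{known}, and families of Theta graphs to behave like families of cycles.

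\begin{conjecture}\
\begin{enumerate}
\item For every connected graph $H$, the density $\piP(H)$ is rational.
\item There is a finite set $I$ for which $\piP\bigl(\bigcup_{k\in I}\Theta_k\bigr)$ is irrational.
\end{enumerate}
\end{conjecture}

\end{document}
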